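# Contact graphs of convex bodies can be colored with $(1+\sqrt2+o(1))^d$ colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A question of Bezdek, Naszódi and Visy from 2003 asks, in the case of packings, whether among any $n$ nonoverlapping translates of a convex body in $\mathbb R^d$ some $n/2^d$ are pairwise disjoint. The best general bound has been of order $n/3^d$. We prove that one can always find $n/(1+\sqrt2)^d$, and that the contact graph of any packing of positive homothets can be colored with $(1+\sqrt2+o(1))^d$ colors. Whether the base can be lowered to $2$ remains open.

## 1. Introduction

The *contact graph* of a packing has the members of the packing as vertices, two being adjacent if they meet. In 1957 Hadwiger [8] proved that a convex body in $\mathbb R^d$ is touched by at most $3^d-1$ nonoverlapping translates of itself. It follows that the contact graph of a packing of translates, or of positive homothets, can be colored with $3^d$ colors. In 1971 Petty [11] deduced from a theorem of Danzer and Grünbaum [5] that at most $2^d$ translates can touch pairwise. Cubes attain both $3^d-1$ and $2^d$.

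In 2003 Bezdek, Naszódi and Visy [3] introduced the $m$th Petty number of a $d$-dimensional normed space. This is the largest size of a set in which any $m$ points include two at distance $1$. They asked whether it is always at most $(m-1)2^d$. For packings, the question is whether the contact graph of $n$ translates always has an independent set of size $n/2^d$.

In the same year Bezdek and Brass [2] showed that at most $2\cdot3^{d-1}-1$ nonoverlapping translates can touch a convex body from one side. Removing extreme translates one at a time then gives a coloring with $2\cdot 3^{d-1}$ colors, and an independent set of size $n/(2\cdot3^{d-1})$. These appear to be the best general bounds so far. Later, Dumitrescu and Jiang [6] treated overlapping translates, obtaining $O(3^d d\log d)$ times the clique number. Swanepoel [12, §4] surveys the subject.

We lower the base $3$ to $1+\sqrt2=2.414\ldots$, for independent sets and for colorings, and for every convex body. This does not reach the base $2$ of the question in [3]. Counting neighbors cannot give such an improvement, since a large block of cubes has average degree close to $3^d$. Instead we sample the packing with random translates of an enlarged copy of part of itself.

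## 2. Main result

We write $\alpha$, $\chi$ and $\chi_f$ for the independence, chromatic and fractional chromatic numbers of a graph. All implied constants are absolute.

**Theorem A.** *Let $C$ be a convex body in $\mathbb R^d$, $d\ge2$, and let $G$ be the contact graph of a packing of $n$ positive homothets of $C$.*

1. *If the homothets are translates, then $\chi_f(G)\le(1+\sqrt2)^d$. In particular, $\alpha(G)\ge n/(1+\sqrt2)^d$.*
2. *If the homothets are translates, then $\chi(G)=O(d^2\log d)\,(1+\sqrt2)^d$.*
3. *In all cases, $\chi(G)=O(d^3\log^2 d)\,(1+\sqrt2)^d$.*

We first restate the problem in terms of distances. Give $\mathbb R^d$ the norm whose unit ball is $C-C$. The translates $x+C$ and $y+C$ meet if and only if $\|x-y\|\le1$, and their interiors are disjoint if and only if $\|x-y\|\ge1$. Call a set *separated* if any two of its points are at distance at least $1$. For a finite separated set $P$ and $r\ge1$, let $G_r(P)$ be the graph on $P$ joining distinct points at distance at most $r$. The contact graphs of packings of translates of $C$ are then exactly the graphs $G_1(P)$.

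To handle homothets we need the graphs $G_r(P)$ with $r>1$ as well. Let

$$\lambda(r)=\frac{r+1+\sqrt{r^2+6r+1}}2$$

be the positive root of $\lambda^2-(r+1)\lambda-r=0$. Then $\lambda(1)=1+\sqrt2$ and $r+1<\lambda(r)<r+2$. The ratio $\lambda(r)/r$ is decreasing in $r$.

**Theorem B.** *Let $P$ be a finite separated set in a $d$-dimensional normed space, and let $r\ge1$. There is a random independent set of $G_r(P)$ that contains each point of $P$ with probability $\lambda(r)^{-d}$.*

Two ingredients of the proof are borrowed. Placing small cells at the points of a dilated packing goes back to the colorings of Euclidean space by Larman and Rogers [9]. Letting the first of a sequence of random trials decide the fate of a point comes from the random partitions of Călinescu, Karloff and Rabani [4]. Used in the usual way, the first needs a dense packing of space, and the second gives the base $3$ again. The new step is to take the dilated packing from $P$ itself, with a dilation factor for which two unknown volumes cancel.

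*Proof of Theorem B.* Let $K=\{x:\|x\|<1/2\}$, so that $K=-K$. Put $\lambda=\lambda(r)$ and $s=\lambda-r$. The equation defining $\lambda$ says that

$$s+2r=\lambda s. \tag{1}$$

Choose a nonempty subset $Q\subseteq P$ minimizing

$$w=\frac{\operatorname{vol}(Q+sK)}{|Q|},$$

as in Petridis's proof of Plünnecke's inequality [10]. Then $\operatorname{vol}(R+sK)\ge w|R|$ for every $R\subseteq P$.

We first give each point a cell of volume $w$. The balls $p+sK$, $p\in P$, cut their union into finitely many measurable atoms. Regard each atom as a supply equal to its volume, available to those $p$ whose balls contain it, and give each $p$ the demand $w$. The supply–demand theorem [7] says that all demands can be met if the total supply available to each set $R$ is at least the total demand of $R$. This is the inequality just noted. Dividing each atom into pieces of the prescribed volumes, we obtain pairwise disjoint measurable sets

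$$W_p\subseteq p+sK,\qquad \operatorname{vol}(W_p)=w\qquad(p\in P).$$

Now let $A=\lambda Q$. Distinct points of $A$ are at distance at least $\lambda$. For $t\in\mathbb R^d$ and $p\in P$, say that

- $t$ *claims* $p$ if $t+A$ meets $W_p$;
- $t$ *reaches* $p$ if $t+A$ meets $p+(s+2r)K$.

These relations have the following properties.

(i) If $t$ claims $p$, then $t$ reaches $p$ and every neighbor of $p$ in $G_r(P)$.

(ii) The points claimed by a single $t$ form an independent set.

(iii) For each $p$, the set of $t$ claiming $p$ has volume $|Q|w$, and the set of $t$ reaching $p$ has volume $\lambda^d|Q|w$.

For (i), a point of $W_p$ is at distance less than $s/2$ from $p$. It is therefore at distance less than $s/2+r$ from each neighbor of $p$.

For (ii), suppose that $t+a\in W_p$ and $t+a'\in W_{p'}$, where $p\ne p'$ and $a,a'\in A$. The cells are disjoint, so $a\neq a'$. Hence

$$s+r=\lambda\le\|a-a'\|<\frac s2+\|p-p'\|+\frac s2,$$

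and $\|p-p'\|>r$.

For (iii), the set of $t$ claiming $p$ is the union of the sets $W_p-a$, $a\in A$. These are disjoint, because $W_p$ has diameter at most $s<\lambda$. So their union has volume $|Q|w$. By (1), the set of $t$ reaching $p$ is

$$p+(s+2r)K-\lambda Q=p-\lambda(Q+sK).$$

Its volume is $\lambda^d\operatorname{vol}(Q+sK)=\lambda^d|Q|w$.

Take a ball containing every $t$ that reaches some point of $P$, and let $t_1,t_2,\dots$ be independent uniform points of this ball. Almost surely every $p\in P$ is reached by some $t_i$. Put $p$ into the set $I$ if the first $t_i$ that reaches $p$ also claims $p$.

**Claim 1.** *The set $I$ is independent, and contains each $p\in P$ with probability $\lambda^{-d}$.*

The first $t_i$ that reaches $p$ is uniformly distributed on the set of $t$ reaching $p$. By (i) this set contains the set of $t$ claiming $p$, and by (iii) the ratio of their volumes is $\lambda^{-d}$.

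Suppose that $p,p'\in I$ are adjacent, and are first reached by $t_i$ and $t_j$, respectively. Since $t_i$ claims $p$, it reaches $p'$ by (i), and so $j\le i$. By symmetry $i\le j$. Thus one translation claims both $p$ and $p'$, contrary to (ii). This proves the claim and the theorem. ∎

*Proof of Theorem A.* Part (1) is Theorem B with $r=1$. For the other parts we first cut $G_r(P)$ into pieces of bounded size, using the standard system of $d+1$ shifted grids. Put

$$\Lambda=\lambda(r)^d,\qquad M=(2d^2r+1)^d.$$

Note that $\ln M=O(d\log d)$ when $r\le2$.

**Claim 2.** *A finite separated set $P$ can be divided into $d+1$ classes so that every component of the subgraph of $G_r(P)$ induced by a class has at most $M$ vertices.*

Use coordinates with respect to an Auerbach basis, so that $\|x\|_\infty\le\|x\|\le d\|x\|_\infty$. For $0\le j\le d$, call a point *$j$-good* if none of its coordinates lies in $[jr,(j+1)r)$ modulo $(d+1)r$. Each coordinate rules out exactly one $j$, so every point is $j$-good for some $j$. Assign it to such a class.

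The $j$-good points lie in half-open cubes of side $dr$, and points in different cubes are at distance greater than $r$. So each component lies in one cube and has diameter at most $d^2r$. The balls $p+K$ around its vertices are disjoint and lie in a translate of $(2d^2r+1)K$. Comparing volumes proves the claim.

**Claim 3.** *Suppose that a separated set $H$ has at most $M$ points, and that each point has a list of at least $\Lambda(1+\ln M)$ permitted colors. Then $G_r(H)$ has a proper coloring from these lists.*

For each color $c$, independently, draw an independent set $I_c$ as in Theorem B. The probability that a given point lies in no $I_c$ with $c$ on its list is at most

$$(1-1/\Lambda)^{\Lambda(1+\ln M)}\le\frac1{eM}.$$

Hence for some outcome every point $p$ lies in an $I_c$ with $c$ on its list. Giving $p$ such a color proves the claim.

We treat translates first. Take $r=1$, and give each of the $d+1$ classes its own palette of $\lceil\Lambda(1+\ln M)\rceil$ colors. Claim 3 colors each component of each class, which proves (2).

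For homothets, take $r=1+1/d$. Since $\lambda(r)/r$ is decreasing,

$$\Lambda\le r^d\lambda(1)^d\le e\,(1+\sqrt2)^d. \tag{2}$$

We may assume that the origin is an interior point of $C$. Write the members of the packing as $C_i=x_i+\mu_iC$. The *level* of $C_i$ is the integer $\ell$ with $r^\ell\le\mu_i<r^{\ell+1}$. For a member of level $\ell$ we have

$$x_i+r^\ell C\subseteq C_i\subseteq x_i+r^{\ell+1}C.$$

Hence the points $r^{-\ell}x_i$, taken over the members of level $\ell$, form a separated set $P_\ell$. The contact graph of these members is a subgraph of $G_r(P_\ell)$.

**Claim 4.** *Each $C_i$ meets at most $\Lambda$ members $C_j$ with $\mu_j\ge d\mu_i$.*

For each such $j$ choose $y_j\in C_i\cap C_j$. Shrink $C_j$ about $y_j$ to a homothet $z_j+d\mu_iC$. This homothet is contained in $C_j$ and contains $y_j$. The shrunken bodies do not overlap, so the points $z_j/(d\mu_i)$ form a separated set.

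Moreover $z_j\in x_i+\mu_iC-d\mu_iC$, so any two of the $z_j$ differ by a vector in $(d+1)\mu_i(C-C)$. The points $z_j/(d\mu_i)$ are therefore at pairwise distance at most $r$, and form a clique in the graph $G_r$. By Theorem B such a clique has at most $\Lambda$ vertices, which proves the claim.

Let $m=\lceil2d\ln d\rceil+1$. Since $\ln r\ge1/(2d)$, we have $r^{m-1}\ge d$. Thus $\mu_j\ge d\mu_i$ whenever the level of $C_j$ exceeds that of $C_i$ by at least $m$.

Apply Claim 2 to each $P_\ell$. The *type* of a member consists of its level modulo $m$ and its class. Give each of the $m(d+1)$ types its own palette of

$$N=\lceil\Lambda(2+\ln M)\rceil$$

colors, and color the levels in decreasing order.

When level $\ell$ is reached, each of its members has at most $\Lambda$ previously colored neighbors of its own type, by Claim 4. So at least $\Lambda(1+\ln M)$ colors of its palette remain permitted. Claim 3 now colors each component of each class of $P_\ell$. The result is a proper coloring of $G$. By (2), it uses at most

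$$m(d+1)N=O(d^3\log^2d)\,(1+\sqrt2)^d$$

colors, which proves (3). ∎

## 3. Discussion

Theorem A shows that the largest degree of a contact graph, which can be $3^d-1$, exceeds the largest chromatic number by an exponential factor. In the language of [3], the $m$th Petty number for packings is at most $(m-1)(1+\sqrt2)^d$ for all $m$ and $d$. By compactness, parts (2) and (3) also hold for infinite packings.

The best possible base lies between $2$ and $1+\sqrt2$, and we have not determined it. The base $2$ is correct for bodies that tile. Indeed, suppose that $A+K$ is a periodic packing of density $\delta$. Then $2A+K$ has density $2^{-d}\delta$ and contains no two points at distance exactly $1$; this is the construction in [1]. A random translate of it gives $\chi_f(G_1(P))\le2^d/\delta$. The difficulty is therefore confined to bodies that pack space poorly but have many contacts. Theorem B needs no information about packing density.

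A natural extension of the question is to find, for each $r\ge 1$, the least $\beta(r)$ such that $\alpha(G_r(P))\ge|P|/\beta(r)^d$ for every finite separated set $P$ in every $d$-dimensional normed space. The usual volume bound on degrees gives $\beta(r)\le2r+1$. The grid $\{0,1,\dots,\lfloor r\rfloor\}^d$ in the maximum norm is a clique of $G_r$, so Theorem B gives

$$\lfloor r\rfloor+1\le\beta(r)\le\lambda(r)<r+2.$$

Hence $\beta(r)/r\to1$ as $r\to\infty$, and for integers $r$ the value of $\beta(r)$ is known to within less than $1$. It would be interesting to decide whether $\beta(r)=r+1$ for every positive integer $r$. The case $r=1$ is the question of Bezdek, Naszódi and Visy for packings.
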